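\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{notat}{Notation}

\newcommand\smc{SmCor}
\newcommand\dme{DM_-^{eff}}
\newcommand\dms{DM^{s}}
\newcommand\hk{\mathfrak{H}}
\newcommand\cu{\underline{C}}
\newcommand\z{\mathbb{Z}}
\newcommand\af{\mathbb{A}}
\newcommand\p{\mathbb{P}}
\newcommand\hh{\mathbb{H}}
\newcommand\pt{pt}
\newcommand\id{id}
\DeclareMathOperator\ram{Ram}

\begin{document}

\title{Differential graded motives: a short proof of the classification
theorem; moving cycles in a pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondarko proved that in characteristic $0$ the triangulated category generated
by the Voevodsky motives of smooth varieties is equivalent to the category of
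twisted complexes of cubical Suslin complexes of smooth projective varieties.
His proof rests on Friedlander--Voevodsky duality, and hence on the moving lemma
of Friedlander and Lawson.

We prove the theorem without these two results, with integral coefficients and
without idempotent completion. They are replaced by one dimension count and a
pencil of finite morphisms to a projective space.
\end{abstract}

\tableofcontents

\section*{Introduction}

We give a simpler proof of the main theorem of \cite{bon} (Theorem 3.1.1 there).
It states that a natural functor $m:\hk\to\dms$ is an equivalence. Here $\dms$
is the triangulated category generated by the motives of smooth varieties, and
$\hk$ is the category of twisted complexes over an explicit differential graded
category $J$. The objects of $J$ correspond to smooth projective varieties, and
its morphisms are finite correspondences $\af^a\times Y\to P$.

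The difficulty of the theorem lies in one statement: for smooth projective $Y$
and $P$, the sections over $Y$ of the Suslin complex of $P$ compute its
hypercohomology. In \cite{bon} this is quoted from Theorem 8.1 of \cite{fv}.
That theorem belongs to the theory of bivariant cycle cohomology. It depends on
the duality theorem of \S7 of \cite{fv}, and through \S6 of that paper on the
moving lemma for cycles of bounded degree, which is the main result of
\cite{fl}. Levine's version of the theorem over a base \cite{lesm} relies on an
extension of the same moving lemma. The formal argument in 1.5.6 of \cite{bev}
obtains a negative differential graded category by truncating derived morphism
complexes, but it does not identify that category with $J$.

We prove the statement directly. One has to move a family $\alpha$ of cycles on
$X=Y\times P$ so that its members become finite over $Y$. Take two general
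finite morphisms $f,g:X\to\p^{\dim X}$ given by forms of high degree. A
dimension count shows that the members of $g^*f_*\alpha$ are finite over $Y$.
The pencil joining $f$ to $g$ then allows us to replace $\alpha$ by
$\alpha-f^*f_*\alpha$. By the same count, the new family can fail to be finite
only where the old one fails and $f$ is ramified. Noetherian induction finishes
the argument. In particular, the separate moving lemma for projective space,
which is based on Lawson's suspension, disappears. So do Chow varieties, degree
bounds, and bivariant cycle cohomology.

Several ideas are borrowed. The residual cycle $f^*f_*\alpha-\alpha$ and the
role of ramification come from Chow's moving lemma (see \cite{rob}). Using forms
of high degree to treat a whole family is the idea of \cite{fl}, which is the
closest earlier work. We follow \cite{fv} in using equidimensional cycles,
homotopies parametrized by open curves, and flattening. Flasque sheaves of
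cycles appear in \cite{blo}. The double complex in Lemma \ref{cube} is Levine's
method (\S4 of \cite{lev}), and the formal deduction in \S\ref{equiv} is
Bondarko's. What appears to be new is the use of the pencil, together with the
count in Lemma \ref{count}; the latter is in the spirit of multijet
transversality.

The paper is organized as follows. In \S\ref{suslin} we list the general facts
on motives that we use, state the key Proposition \ref{key}, and compare
cubical complexes with simplicial ones. In \S\ref{class} we define $\hk$ and
deduce the theorem. Proposition \ref{key} is proved in \S\ref{moving}. No result
of \cite{bon}, \cite{fl}, or \S\S6--8 of \cite{fv} is used.

\begin{notat}
The ground field $k$ has characteristic $0$, and $\pt=\operatorname{Spec}k$.
Varieties need not be connected. Points of varieties are $\bar k$-points unless
we say otherwise. Complexes are cohomological. A triangulated subcategory
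generated by some objects is closed under isomorphisms; direct summands are not
added.
\end{notat}

\section{Simplicial and cubical Suslin complexes}\label{suslin}

In this section we fix notation and state the property of Suslin complexes on
which the theorem depends.

\subsection{A reminder on Voevodsky's motives}

Let $\smc$ be the category of smooth varieties and finite correspondences. A
presheaf with transfers is an additive presheaf on $\smc$. It is homotopy
invariant if $F(T)\to F(\af^1\times T)$ is bijective for all $T$. We write
$L(V)=\smc(-,V)$. The Suslin complex $\cu(F)$ has the terms
$\cu^{-b}(F)=F(\Delta^b\times-)$, where $\Delta^b\cong\af^b$ is the algebraic
simplex; its differential is denoted by $\partial$. The functor $\cu$ is exact
on presheaves.

Let $D^-$ be the bounded above derived category of Nisnevich sheaves with
transfers. Its full subcategory $\dme$ consists of the complexes with homotopy
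invariant cohomology sheaves. The motive of a smooth $V$ is $M(V)=\cu(L(V))$,
and $\dms\subset\dme$ is the triangulated subcategory generated by all these
motives. The Tate twist is an exact functor, and $M(V)(1)[2]$ is a cone of the
map $M(V)\to M(V\times\p^1)$ given by a rational point of $\p^1$.

We use resolution of singularities and the following standard facts.

\begin{enumerate}
\item[(V1)] For a presheaf with transfers $F$, the cohomology presheaves of
$\cu(F)$ are homotopy invariant (Corollary 2.19 of \cite{mvw}).

\item[(V2)] For smooth $Y$ and $P$, the map $L(Y)\to M(Y)$ and the change of
topology give isomorphisms
$$D^-(M(Y),M(P)[i])\cong D^-(L(Y),M(P)[i])=\hh^i_{Nis}(Y,M(P))
\cong\hh^i_{Zar}(Y,M(P))$$
(\S\S3.1--3.2 of \cite{voe}; Lectures 13--14 of \cite{mvw}).

\item[(V3)] If $V$ is smooth and $Z\subset V$ is smooth, closed, and of pure
codimension $c$, then $M(Z)(c)[2c]$ is a cone of $M(V\setminus Z)\to M(V)$
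(Proposition 3.5.4 of \cite{voe}).

\item[(V4)] Let $F$ be a presheaf with transfers. Suppose that every section of
$F$ over a smooth $T$ is killed by some proper birational morphism $T'\to T$
with $T'$ smooth. Then the Nisnevich sheafification of $\cu(F)$ is acyclic
(Theorem 4.1.2 of \cite{voe}; see also Lecture 13 of \cite{mvw}). In
particular, its stalk $\cu(F)(\pt)$ is acyclic.
\end{enumerate}

The last fact is a consequence of the blow-up formula and Hironaka's theorem.
None of the four depends on \cite{fl} or on duality.

The following statement will be proved in \S\ref{moving}.

\begin{pr}\label{key}
For smooth projective $Y,P$ and all $i\in\z$, the canonical map
$H^i(M(P)(Y))\to\hh^i_{Zar}(Y,M(P))$ is bijective.
\end{pr}

\subsection{The cubical complex}

Let $P$ be smooth. For $a\ge0$ let $C^{-a}(P)(T)\subset\smc(\af^a\times T,P)$
consist of the correspondences whose restriction to each hyperplane $x_j=0$ of
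$\af^a$ is zero. With the differential
$\delta\phi=\sum_j(-1)^j\phi|_{x_j=1}$ we obtain a complex $C(P)$ of sheaves
with transfers. It lies in degrees $\le0$, and $C^0(P)=L(P)$.

\begin{lem}\label{cube}
There are maps of complexes of sheaves with transfers $C(P)\to W\leftarrow M(P)$
that agree on $L(P)$ and are quasi-isomorphisms on sections over every smooth
$T$.
\end{lem}

\begin{proof}
Let $W(T)$ be the total complex of the double complex
$C^{-a}(P)(\Delta^b\times T)$, $a,b\ge0$. It contains $M(P)$ as the part $a=0$
and $C(P)$ as the part $b=0$. Below, $u$ is the coordinate on an extra factor
$\af^1$.

For $a>0$ the substitution $x_1\mapsto ux_1$ defines a map
$C^{-a}(P)\to C^{-a}(P)(\af^1\times-)$ which is zero at $u=0$ and the identity
at $u=1$. By (V1), $\cu(C^{-a}(P))(T)$ is acyclic. Hence $M(P)(T)\to W(T)$ is a
quasi-isomorphism.

For $\phi\in C^{-a}(P)(\af^1\times T)$, regard $h\phi=\phi-\phi|_{u=0}$ as an
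element of $C^{-a-1}(P)(T)$ whose first cubical coordinate is $u$. Then
$(\delta h+h\delta)\phi=\phi|_{u=0}-\phi|_{u=1}$. So the two restrictions agree
on the cohomology presheaves of $C(P)$, which are therefore homotopy invariant
(Lemma 2.16 of \cite{mvw}). Thus the simplicial groups
$b\mapsto H^j(C(P)(\Delta^b\times T))$ are constant, and $C(P)(T)\to W(T)$ is a
quasi-isomorphism.
\end{proof}

\section{Twisted complexes; the classification theorem}\label{class}

We recall the construction of \S2 of \cite{bon} and deduce the theorem from
Proposition \ref{key}.

\subsection{Definition of $J$, $\hk$, and $m$}

For $\phi\in C^{-a}(P)(Y)$ and $\psi\in C^{-b}(Y)(T)$ put
$$\phi*\psi=(-1)^{ab}\phi\circ(\id_{\af^a}\times\psi)\in C^{-a-b}(P)(T),$$
where the cubical coordinates of $\psi$ are listed first. This product is
associative, and it satisfies
$$\phi*\id_Y=\phi,\qquad
\delta(\phi*\psi)=\delta\phi*\psi+(-1)^a\phi*\delta\psi.$$
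So the complexes $C(P)$ for smooth projective $P$, together with the graded maps
$\phi*-:C(Y)\to C(P)$, form a differential graded category $J$. Its morphism
complexes are $J(C(Y),C(P))=C(P)(Y)$.

Let $\hk=Tr(J)$ be the triangulated category of twisted complexes over $J$ (see
\cite{bk}). An object is a finite sum $\bigoplus_iC(P^i)[-i]$ together with
arrows $q_{ij}\in J^{i-j+1}(C(P^i),C(P^j))$ such that the differential of the
sum plus the matrix $(q_{ij})$ is again a differential. Morphisms are the chain
maps with components in $J$, taken modulo homotopies with components in $J$.
Shifts and cones are the usual ones. Passing to the underlying complex of
sheaves gives an exact functor $m:\hk\to D^-$.

We write $[P]$ for $C(P)$ considered as an object of $\hk$. Since $J$ has no
arrows of positive degree, $q_{ij}=0$ unless $i<j$. Hence every twisted complex
is an iterated extension of its terms $[P^i][-i]$, and the objects $[P]$
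generate $\hk$.

\subsection{The equivalence $\hk\to\dms$}\label{equiv}

\begin{theo}[Bondarko]\label{main}
The exact functor $m$ is fully faithful, and its essential image is $\dms$.
\end{theo}

\begin{proof}
Let $Y,P$ be smooth projective. Consider the maps
$$H^i(C(P)(Y))=\hk([Y],[P][i])\stackrel{m}{\to}D^-(C(Y),C(P)[i])
\to D^-(L(Y),C(P)[i]).$$
The last arrow is bijective by Lemma \ref{cube} and (V2). Since
$\phi*\id_Y=\phi$, the composite is the canonical map from the cohomology of
sections to hypercohomology. It is bijective by Lemma \ref{cube}, (V2), and
Proposition \ref{key}. So $m$ is bijective on morphisms between shifts of
generators. By the five lemma, applied to each argument in turn, $m$ is fully
faithful.

Its essential image is therefore the triangulated subcategory
$\mathcal T\subset\dms$ generated by the $M(P)\cong C(P)$ for smooth projective
$P$. It contains the objects $M(P)(1)$, so it is stable under the Tate twist. We
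show that $M(V)\in\mathcal T$ for every smooth connected $V$, by induction on
$\dim V$.

Let $V'\subset V$ be dense and open. One can pass from $V$ to $V'$ by removing,
finitely many times, a smooth connected closed subvariety of smaller dimension.
By (V3) and the inductive assumption, $M(V)\in\mathcal T$ if and only if
$M(V')\in\mathcal T$. So this condition depends only on the birational class of
$V$. By resolution of singularities, that class contains a smooth projective
variety.
\end{proof}

\section{Moving cycles in a pencil}\label{moving}

In this section we prove Proposition \ref{key}. By additivity we may assume that
$Y$ and $P$ are connected. We put
$$X=Y\times P,\qquad n=\dim Y,\qquad N=\dim X,\qquad
X_y=\{y\}\times P\ \text{ for }y\in Y.$$

\subsection{Families of cycles}

For smooth $V$ and $T$, let $z(V)(T)$ be the free abelian group on the integral
closed subschemes $Z\subset T\times V$ that dominate a component of $T$ and
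whose non-empty fibres $Z_t$ have dimension $n$. This presheaf is usually
denoted by $z_{equi}(V,n)$. We write $|\alpha|$ for the support of a cycle
$\alpha$. We only need the basic functoriality of these groups (\S3 of
\cite{sv}; see also Lecture 16 of \cite{mvw}).

\begin{itemize}
\item $z(V)$ is a presheaf with transfers. A finite correspondence $\gamma$ acts
by the usual formula for composing correspondences. So each fibre of
$|\gamma^*\alpha|$ lies in a finite union of fibres of $|\alpha|$.

\item Restriction to an open subset of $V$, finite push-forward, and finite flat
pull-back are maps of presheaves with transfers.

\item For a smooth $S$ and a finite flat $S$-morphism
$G:S\times V\to S\times V'$, the pull-back
$G^*:z(V')(T\times S)\to z(V)(T\times S)$ is natural in $T$ and commutes with
restriction to rational points of $S$.
\end{itemize}

Let $U\subset Y$ be open. We call $\alpha\in z(X)(T)$ \emph{good} (over $U$) if
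$|\alpha|_t\cap X_y$ is finite for all $t\in T$ and $y\in U$. Good cycles form a
subpresheaf with transfers $z_U\subset z(X)$. Since $P$ is proper, $\alpha$ is
good exactly when its restriction to $T\times U\times P$ is a finite
correspondence from $T\times U$ to $P$.

\subsection{Two lemmas}

Embed $X$ in a projective space. For $e>0$ let $E$ be the affine space of
$(N+1)$-tuples of forms of degree $e$. The tuples without common zeros on $X$
form a dense open subset $E^\circ$. Each $f\in E^\circ$ defines a morphism
$f:X\to\p^N$. It is finite because $f^*\mathcal O(1)$ is ample, and then flat
because both varieties are smooth of pure dimension $N$.

\begin{lem}\label{count}
Let $T$ be a variety, and let $Z\subset T\times X$ be a closed subset with
$\dim Z_t\le n$ for all $t$. If $e$ is large, there is a dense open
$\Omega\subset E^\circ\times E^\circ$ such that the following sets are finite
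for all $(f,g)\in\Omega$, $t\in T$, and $y\in Y$:
\begin{enumerate}
\item[(a)] $\{(x,x')\in Z_t\times X_y:\ f(x)=g(x')\}$;
\item[(b)] $\{(x,x')\in Z_t\times X_y:\ f(x)=f(x'),\ x\ne x'\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $r=\dim T+n+1$ and take $e\ge2r$. Then any $2r$ distinct points impose
independent conditions on forms of degree $e$. It suffices to find $\Omega$ for
each case separately; put $h=g$ in case (a) and $h=f$ in case (b). Call an
$r$-tuple of pairs $(x_j,x'_j)$ \emph{separated} if the $x_j$ are distinct, the
$x'_j$ are distinct, and, in case (b), no $x_j$ equals any $x'_l$.

Let $I$ be the variety whose points consist of $(f,g)\in E^\circ\times E^\circ$,
$t\in T$, $y\in Y$, and a separated $r$-tuple in $Z_t\times X_y$ with
$f(x_j)=h(x'_j)$ for all $j$. The data other than $(f,g)$ range over a variety
of dimension at most
$$\dim T+n+rN=r-1+rN.$$
Fix these data, and represent the points $x_j,x'_j$ by vectors. The linear map
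$(f,g)\mapsto(f(x_j),h(x'_j))_j$ from $E\times E$ to $(\bar k^{N+1})^{2r}$ is
surjective, because the tuple is separated. Proportionality of two non-zero
vectors in $\bar k^{N+1}$ is a condition of codimension $N$. So our conditions
on $(f,g)$ have codimension $rN$, and
$$\dim I\le\dim(E\times E)+r-1.$$
Hence the fibres of $I\to E^\circ\times E^\circ$ have dimension less than $r$
over some dense open $\Omega$.

Suppose that the set in question is infinite for some $(f,g)\in\Omega$, $t$, and
$y$. It is locally closed, so it contains an irreducible curve $\Gamma$. Since
$f$ and $h$ are finite, neither $x$ nor $x'$ is constant on $\Gamma$. Therefore
the separated tuples form a dense open subset of $\Gamma^r$. This gives an
$r$-dimensional subset of the fibre of $I$ over $(f,g)$, a contradiction.
\end{proof}

A pencil of tuples may have finitely many members outside $E^\circ$, so our
homotopies will be defined only over an open part of $\af^1$. The next lemma
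deals with this. It is a special case of Voevodsky's injectivity theorem
(Lecture 11 of \cite{mvw}), and it has a direct proof.

\begin{lem}\label{spec}
Let $F$ be a homotopy invariant presheaf with transfers, and let
$S\subset\af^1$ be an open neighbourhood of $0$. If $\sigma\in F(S)$ vanishes on
$S\setminus\{0\}$, then its value $\sigma(0)\in F(\pt)$ is zero.
\end{lem}

\begin{proof}
Write $S=\{s:\ q(s)\ne0\}$ with $q$ monic. The polynomial $s+(s^2+u)q(s)$ is
monic in $s$, and it is non-zero at the roots of $q$ for every $u$. So its
divisor is a finite correspondence $\gamma$ from the $u$-line to $S$. As
$q(0)\ne0$, the point $0$ has multiplicity $1$ in $\gamma(0)$ and multiplicity
$0$ in $\gamma(1)$. Hence $\sigma(0)=\gamma(0)^*\sigma=\gamma(1)^*\sigma=0$.
\end{proof}

\subsection{Every family can be made good}

\begin{pr}\label{move}
For every open $U\subset Y$ the complex $\cu(z(X)/z_U)(\pt)$ is acyclic.
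\end{pr}

\begin{proof}
Fix $i\ge0$. By (V1), the presheaf with transfers
$F(T)=H^{-i}(\cu(z(X)/z_U)(T))$ is homotopy invariant. A class $\xi\in F(\pt)$
is represented by a cycle $\alpha\in z(X)(\Delta^i)$ such that $\partial\alpha$
is good.

Let $\Sigma(\alpha)\subset X_{\bar k}$ be the closure of the union of all
irreducible curves that lie in one of the sets $|\alpha|_t\cap X_y$, with
$t\in\Delta^i$ and $y\in U$. It is empty exactly when $\alpha$ is good. Choose a
representative $\alpha$ of $\xi$ for which $\Sigma(\alpha)$ is minimal. We
assume that $\Sigma(\alpha)$ contains a point $x_0$ and derive a contradiction;
this will show that $\xi=0$.

Apply Lemma \ref{count} to $T=\Delta^i$ and $Z=|\alpha|$. Since $X$ is smooth,
being \'etale at $x_0$ is a non-empty open condition on $f$. Since $k$ is
infinite, we can choose a $k$-rational pair $(f,g)\in\Omega$ with $f$ \'etale at
$x_0$. Put
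$$\alpha'=\alpha-f^*f_*\alpha.$$

\emph{Step 1: $\alpha'$ also represents $\xi$.} Let $g_s=(1-s)f+sg$, and let
$S\subset\af^1$ consist of $0$ and all $s$ such that $(f,g_s)\in\Omega$. The
latter condition is open and holds for $s=1$. So $S$ is cofinite, and hence
open. The $g_s$ define a finite flat $S$-morphism
$G:S\times X\to S\times\p^N$. For $\beta\in z(X)(\Delta^j)$ put
$$\Phi\beta=G^*(f_*\beta\times S)\in z(X)(\Delta^j\times S).$$
The operator $\Phi$ commutes with $\partial$, its value at $s=0$ is $f^*f_*$,
and
$$|\Phi\beta|_{(t,s)}\subset g_s^{-1}(f(|\beta|_t)).$$

We check that $\Phi\partial\alpha$ is good. Each $|\partial\alpha|_t$ lies in a
finite union of fibres of $Z$. So for $s\ne0$ the set
$g_s^{-1}(f(|\partial\alpha|_t))\cap X_y$ is finite by (a). For $s=0$ it differs
from $|\partial\alpha|_t\cap X_y$ by finitely many points, by (b). The latter
set is finite for $y\in U$, since $\partial\alpha$ is good.

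Thus $\Phi\alpha$ defines a section $\sigma\in F(S)$. By (a), the restriction of
$\Phi\alpha$ to $\Delta^i\times(S\setminus\{0\})$ is good, so $\sigma$ vanishes
on $S\setminus\{0\}$. By Lemma \ref{spec}, the class $\sigma(0)$ of
$f^*f_*\alpha$ is zero.

\emph{Step 2: $\Sigma(\alpha')\subsetneq\Sigma(\alpha)$.} Let $\ram f$ be the
closed subset of $X$ where $f$ is not \'etale, and put
$$R_t=\{x'\in X:\ f(x')=f(x)\text{ for some }x\in Z_t,\ x\ne x'\}.$$
We claim that
\begin{equation}\label{resid}
|\alpha'|_t\subset R_t\cup(Z_t\cap\ram f).
\end{equation}
Clearly $|\alpha'|_t\subset f^{-1}(f(Z_t))=R_t\cup Z_t$, so it suffices to check
(\ref{resid}) on $X^\circ=X\setminus\ram f$. By flat base change (Proposition
1.7 of \cite{ful}), the restriction of $f^*f_*\alpha$ to
$\Delta^i\times X^\circ$ is $p_{2*}p_1^*\alpha$, where $p_1,p_2$ are the
projections of $X\times_{\p^N}X^\circ$. As $f$ is \'etale on $X^\circ$, the
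diagonal is open and closed in this fibre product. It contributes exactly
$\alpha$, and the contribution of its complement has fibres in the sets $R_t$.
This proves (\ref{resid}).

By (b), every $R_t\cap X_y$ is finite. So by (\ref{resid}), an irreducible curve
in $|\alpha'|_t\cap X_y$ lies in the closed set $Z_t\cap\ram f$. It follows that
$\Sigma(\alpha')\subset\Sigma(\alpha)\cap\ram f$. This set does not contain
$x_0$, which contradicts the minimality of $\Sigma(\alpha)$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{end}

For an open $U\subset Y$ consider two subpresheaves with transfers of
$z(U\times P)$:
$$A_U=\smc(-\times U,P),\qquad
B_U=\text{the presheaf image of }z(X)\to z(U\times P).$$
We claim that both inclusions
\begin{equation}\label{zigzag}
M(P)(U)=\cu(A_U)(\pt)\ \longleftarrow\ \cu(A_U\cap B_U)(\pt)\
\longrightarrow\ \cu(B_U)(\pt)
\end{equation}
are quasi-isomorphisms.

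The preimage of $A_U$ in $z(X)$ is $z_U$, so $B_U/(A_U\cap B_U)\cong z(X)/z_U$.
For the right arrow the claim is thus Proposition \ref{move}.

For the left arrow we check that (V4) applies to $A_U/(A_U\cap B_U)$. Let $T$ be
smooth and connected, and let $\alpha=\sum c_jZ_j\in A_U(T)$. The closures of
the $Z_j$ in $T\times X$ are flat over a dense open subset of $T$. They define a
rational map from $T$ to a product of Hilbert schemes of $X$, which are
projective. Resolving the singularities of the closure of its graph, we get a
proper birational $\pi:T'\to T$ with $T'$ smooth, over which these families
extend to flat families $Z'_j\subset T'\times X$. Then
$\sum c_j[Z'_j]\in z(X)(T')$. Its image in $z(U\times P)(T')$ agrees with
$\pi^*\alpha$ over a dense open subset of $T'$. All components of both cycles
dominate $T'$, so the two are equal. Hence $\pi^*\alpha\in B_U(T')$, and the
claim is proved.

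The maps (\ref{zigzag}) are natural in $U$. So they are sectionwise
quasi-isomorphisms of complexes of presheaves on the Zariski space $Y$. Such
maps preserve both the cohomology of global sections and the hypercohomology of
the sheafification. It therefore suffices to show that the canonical map between
these two is bijective for the complex $U\mapsto\cu(B_U)(\pt)$.

Its term $B_U(\Delta^i)$ is the free abelian group on those generators of
$z(X)(\Delta^i)$ whose generic point maps into $U$. As a function of $U$, this
is a direct sum of skyscraper sheaves at (not necessarily closed) points of the
noetherian space $Y$. Hence it is a flasque sheaf. Since $Y$ has finite
cohomological dimension, any complex of flasque sheaves on $Y$, bounded or not,
computes its own hypercohomology. This completes the proof of Proposition
\ref{key}, and so of Theorem \ref{main}.\qed

\section{Concluding remarks}

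1. The argument of \S\ref{end} applies to sections over any open $U\subset Y$.
By resolution of singularities, Proposition \ref{key} therefore holds for every
smooth quasi-projective $Y$.

2. The proof of Proposition \ref{move} works over any infinite perfect field.
Characteristic $0$ is needed only for resolution of singularities, which enters
in (V4), in \S\ref{end}, and in the description of the image of $m$.

3. We have not reproved the moving lemma of \cite{fl}, which moves all effective
cycles of bounded degree simultaneously. For Theorem \ref{main} it is enough to
improve one chain at a time, modulo good cycles and boundaries. This is why a
Noetherian induction suffices, and why the degrees of the successive residual
cycles never have to be controlled.

\end{document}
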